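\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\Pr{\mathbb P}
\def\one{\mathbf 1}
\def\cX{\mathcal X}
\def\cV{\mathcal V}
\def\cN{\mathcal N}
\def\hI{\widehat I}
\def\hJ{\widehat J}
\def\hC{\widehat C}
\def\tC{\widetilde C}
\def\UMI{{\rm UMI}}
\def\CMI{{\rm CMI}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Estimating Conditional Dependence and Shannon Capacity:\\ Universal Consistency and Its Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the estimation, from i.i.d.\ samples of $(X,Y)$, of two measures of the strength of the channel $P_{Y|X}$: its mutual information under a uniform input (UMI) and its Shannon capacity (CMI). We prove that an importance-weighted $k$-nearest neighbor estimator of UMI converges almost surely for every $k\ge1$, given only that $I(X;Y)$ is finite and the importance ratio is bounded. If either condition is dropped, no consistent estimator exists. As a special case, the Kraskov--St\"ogbauer--Grassberger estimator of mutual information is strongly consistent for every distribution without ties. For capacity, we show that a concave program built from nearest neighbor graphs is strongly consistent for every channel, with discrete or continuous input.
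\end{abstract}

\section{Introduction}

The strength of a known causal link $X\to Y$ can be measured by a functional of the channel $P_{Y|X}$ alone. Such a measure does not depend on how often each cause happens to be observed. Gao, Kannan, Oh and Viswanath \cite{GKOV16} study two of them: the Uniform Mutual Information (UMI), suggested by \cite{KSM14}, and the Shannon capacity, which they call Capacitated Mutual Information (CMI). They estimate both by attaching importance weights to the $k$-nearest neighbor estimator of Kraskov, St\"ogbauer and Grassberger (KSG) \cite{KSG04}, and they prove convergence in probability.

Their UMI theorem, for $X\in\R^{d_x}$ and $Y\in\R^{d_y}$, needs bounded densities with bounded Hessians, an input density bounded above and below, and $k>\max\{d_x/d_y,d_y/d_x\}$. For a discrete input, $k$ must lie between a power of $\log N$ and $\sqrt N/(5\log N)$, where $N$ is the sample size. Their CMI theorem covers finite input alphabets. It needs the same growing $k$ and an optimal input comparable to $P_X$, and it holds up to the error of a quantization of the weights.

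Later work keeps restrictions of this kind. Rahimzamani and Kannan \cite{RK17} extend the UMI theorem to conditional mutual information under similar hypotheses. They leave open the estimation of capacity in the continuous case, noting that the existing program is not convex. Neural capacity estimators \cite{TAGP23} query the channel at inputs of their choice, which observational data do not allow. For the unweighted KSG estimator with fixed $k$, consistency and rates are known for smooth densities \cite{GOV18,ZL20}, and the bias is known for nearly deterministic Gaussian channels \cite{GW26}. General distributions are treated in \cite{GKOV17}, but with $k\to\infty$. Strong consistency under minimal conditions is known for partitioning estimators of mutual information \cite{SN10}, and for the nearest neighbor estimator of differential entropy on a bounded support \cite{DG22}.

In this paper we determine which hypotheses are really needed. Our {\bf main contributions} are the following.
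\begin{itemize}
\item {\em UMI estimation}: The weighted estimator converges almost surely for every $k$ with $1\le k=o(N)$, in all dimensions, if $I(X;Y)<\infty$ and the importance ratio is bounded. No smoothness, joint density or tail condition is used (Theorem~\ref{thm:umi}). The same theorem gives strong consistency of the original KSG estimator for every law without ties, including those with $I(X;Y)=\infty$.
\item {\em Limits of UMI estimation}: If either of the two conditions is dropped, no estimator is consistent. Boundedness of the ratio cannot be replaced by any moment condition (Theorem~\ref{thm:no}).
\item {\em CMI estimation}: We give a concave program, with fixed $k$ and no quantization, which converges to the capacity of every channel with finite input alphabet. For general inputs it converges to the capacity under a cap on the importance ratio (Theorem~\ref{thm:cmi}). A second concave program, with growing neighborhoods, converges almost surely to the capacity of {\em every} channel (Theorem~\ref{thm:univ}).
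\end{itemize}

Several ideas in the proofs come from earlier work. Reading the KSG summand as an estimate of a Radon--Nikodym derivative is from \cite{GKOV17}. Splitting a nearest neighbor statistic into a distribution-free ball mass and a term controlled by a maximal function is from \cite{BD15,DG22}, and \cite{JGH18} uses Besicovitch's maximal inequality for entropy estimation. We apply that inequality both to the pair $(P_{XY},P_XP_Y)$ and to the empirical measures, which removes the need for a reference Lebesgue measure.

\section{Measures of Potential Influence}

Let $Z=(X,Y)$ have law $P$ on $\R^{d_x}\times\R^{d_y}$, and let $W=P_{Y|X}$, with $W_x$ the law of $Y$ given $X=x$. We observe i.i.d.\ copies $Z_i=(X_i,Y_i)$, $1\le i\le N$. Write $I(Q,W)$ for the mutual information across $W$ when the input has law $Q$. If $X$ takes values in a finite set $\cX$, or in a set $\cX$ of finite volume, and $U$ is the uniform law on $\cX$, then $\UMI=I(U,W)$.

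The law $P$ determines $W$ only $P_X$-almost everywhere, so capacity is defined over inputs $Q\ll P_X$. Fix a continuous cost $b\ge0$ and a budget $a>\operatorname{ess\,inf}b(X)$, and put
\[
\CMI=\sup\Big\{I(Q,W):\ Q\ll P_X,\ \int b\,dQ\le a\Big\}\in[0,\infty].
\]
The choice $b(x)=\|x\|^2$ is the power constraint, and $b=0$ imposes no constraint. Let $C_M$ be the same supremum restricted to $dQ/dP_X\le M$. Lemma~\ref{lem:cap} shows that $C_M\uparrow\CMI$. It also shows that, if $x\mapsto W_x$ is weakly continuous, $\CMI$ is the usual capacity over all inputs on the support of $P_X$.

\subsection{Ties}

Fix norms on $\R^{d_x}$ and $\R^{d_y}$. We make the following convention throughout.

\begin{assumption}\label{as:ties}
$\Pr(\|X-x\|=r)=\Pr(\|Y-y\|=r)=0$ for all $x$, $y$ and $r\ge0$.
\end{assumption}

This holds if $X$ and $Y$ each have a density. For the $\ell_\infty$ norm it suffices that no coordinate has an atom. It can also be enforced for any $P$ by a standard device \cite{DGKL94}, which we call {\em dithering}: append an independent uniform $[0,1]$ coordinate to $X$, and another to $Y$, and use Euclidean norms on the two enlarged spaces. The cost ignores the new coordinate, and an input $Q$ becomes $Q\times{\rm Unif}[0,1]$. Dithering changes none of $I(Q,W)$, $C_M$ and $\CMI$. So Assumption~\ref{as:ties} excludes no channel. Discrete inputs are always dithered.

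\section{Estimators}

\subsection{Uniform Mutual Information}

Unless stated otherwise, the joint space carries the norm $\max\{\|x\|,\|y\|\}$, as in \cite{KSG04}, and $\kappa=1$. We also consider the {\em Euclidean version} used in \cite{GKOV16}. There all three norms are Euclidean and $\kappa=c_{d_x}c_{d_y}/c_{d_x+d_y}$, where $c_d$ is the volume of the unit ball in $\R^d$.

Let $\rho_i$ be the distance from $Z_i$ to its $k$-th nearest neighbor among the other samples, and let $\psi$ be the digamma function. With $j=i$ included in the counts, define
\[
n_{x,i}=\#\{j:\|X_j-X_i\|\le\rho_i\},\qquad n_{y,i}=\#\{j:\|Y_j-Y_i\|\le\rho_i\},\qquad
\xi_i=\psi(k)+\log\frac{\kappa N}{n_{x,i}n_{y,i}} .
\]
For weights $w\in[0,\infty)^N$, let $\bar w_i$ be the average of $w_j$ over the $n_{y,i}$ indices with $\|Y_j-Y_i\|\le\rho_i$. With $0\log0=0$, set
\begin{equation}\label{eq:est}
\hI(w)=\frac1N\sum_{i=1}^N w_i\big(\xi_i-\log\bar w_i\big),\qquad
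\hJ(w)=\frac1N\sum_{i=1}^N\big(w_i\xi_i-\bar w_i\log\bar w_i\big).
\end{equation}
The first is the estimator of \cite{GKOV16}, except that they leave $i$ and the boundary point out of the counts (see Section~\ref{sec:conv}). The second will have the same limit, and it is {\em concave} in $w$ because $\bar w_i$ is linear in $w$. The original KSG estimator is
\[
\hI_{\rm KSG}=\psi(k)+\psi(N)-\frac1N\sum_{i=1}^N\big(\psi(n'_{x,i}+1)+\psi(n'_{y,i}+1)\big),
\]
where the primed counts use $j\ne i$ and strict inequalities.

\smallskip\noindent{\bf Continuous $\cX$.}
Let $\tilde f(x)=(Nh^{d_x})^{-1}\sum_jK((X_j-x)/h)$, where the kernel $K$ is a bounded probability density and a nonincreasing function of the Euclidean norm. For a clipping level $c_0\ge0$, take
\begin{equation}\label{eq:kde}
w_i\ \propto\ 1/\max\{\tilde f(X_i),c_0\},\qquad \textstyle\sum_iw_i=N .
\end{equation}
The weights of \cite{GKOV16} correspond to $c_0=0$.

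\smallskip\noindent{\bf Discrete $\cX$.}
Let $N_x$ be the number of samples with input symbol $x$. For a law $q$ on $\cX$, take $w_i(q)=Nq(X_i)/N_{X_i}$. Uniform $q$ gives the UMI estimator.

\subsection{Capacitated Mutual Information}

\noindent{\bf Discrete $\cX$.}
We maximize the concave function $\hJ(w(q))$ over all laws $q$ with $\sum_xq(x)b(x)\le a$. Call the maximum $\hC$.

\smallskip\noindent{\bf General $\cX$, fixed $k$.}
The weights now need some restriction. The program proposed in \cite{GKOV16} for continuous inputs has only a moment constraint, and as written its value is $+\infty$ whenever it is feasible: putting all the weight on the input of least norm makes that point's weighted count zero. For a cap $M>1$ we let $\hC_M$ be the maximum of $\hJ(w)$ over the polytope
\begin{equation}\label{eq:poly}
0\le w_i\le M,\qquad \frac1N\sum_iw_i=1,\qquad \frac1N\sum_iw_ib(X_i)\le a,\qquad |w_i-w_j|\le\|X_i-X_j\|\log N .
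\end{equation}

\smallskip\noindent{\bf General $\cX$, no cap.}
Optimal inputs are often discrete even when $P_X$ has a density \cite{Smi71}, so it is important to remove the cap. Suppose that we have $N$ further outputs $Y'_1,\dots,Y'_N$, independent of the first $N$ pairs. They can be obtained by splitting a sample into its odd and even terms. Let $\cN_i$ index the $\ell$ inputs nearest to $X_i$, including $X_i$. Let $H(y,\cdot)$ be the uniform law on the indices of the $m$ points $Y'_l$ nearest to $y$, with ties broken by index. Define an $N\times N$ channel and its input costs by
\[
\widehat W(i,l)=\frac1\ell\sum_{j\in\cN_i}H(Y_j,l),\qquad \hat b_i=\frac1\ell\sum_{j\in\cN_i}b(X_j).
\]
Our estimator is the capacity of this finite channel,
\[
\tC=\max\Big\{I(q,\widehat W):\ \sum_iq_i\hat b_i\le a\Big\}.
\]
It can be computed by the Blahut--Arimoto algorithm \cite{Ari72,Bla72}. A maximum over an empty set is taken to be $0$.

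\section{Convergence Guarantees}\label{sec:conv}

In this section $k=k_N$ is any deterministic sequence with $1\le k=o(N)$. In particular it may be any constant.

\smallskip\noindent{\bf Uniform Mutual Information}: We state the result for a general target input.

\begin{theorem}\label{thm:umi}
Under Assumption~\ref{as:ties} the following hold.
\begin{itemize}
\item[(a)] $\hI_{\rm KSG}\to I(X;Y)\in[0,\infty]$ almost surely.
\item[(b)] Let $I(X;Y)<\infty$, and let $Q$ be an input law with bounded density $v=dQ/dP_X$. Let the weights $w_i\ge0$ depend on the data in any way, subject to
\begin{equation}\label{eq:wts}
\limsup_{N\to\infty}\max_iw_i<\infty,\qquad \frac1N\sum_i|w_i-v(X_i)|\to0\qquad\text{almost surely.}
\end{equation}
Then $\hI(w)$ and $\hJ(w)$ converge to $I(Q,W)$ almost surely.
\item[(c)] Part (b) holds for the Euclidean version if, in addition, $P$ has a density and $\log^+f_X(X)$, $\log^+f_Y(Y)$ and $\log^+\|Z\|$ are integrable. Here $f_X,f_Y$ are the marginal densities.
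\end{itemize}
\end{theorem}

The range of $k$ is the largest possible. Indeed $\xi_i\le\log(\kappa N/k)$, so if $k/N\not\to0$ the unweighted estimator stays bounded along a subsequence, however large $I(X;Y)$ is. In (c), if the weights are also bounded away from zero, the counts may be replaced by those of \cite{GKOV16} (Appendix~\ref{app:thm1}).

\begin{corollary}\label{cor:umi}
$\hI(w)$ and $\hJ(w)$ converge to $\UMI$ almost surely in each of the following cases.
\begin{itemize}
\item[(a)] $\cX$ is finite, the channel is arbitrary, and $w=w(U)$.
\item[(b)] $X$ has a density $f_X\ge c>0$ on $\cX$, $I(X;Y)<\infty$, and $w$ is given by \eqref{eq:kde} with $0<c_0\le c$, $h\to0$ and $Nh^{d_x}/\log N\to\infty$.
\end{itemize}
In (b) one may take $c_0=0$ if, for some $\theta>0$, every ball of radius $r\le1$ centered in $\cX$ meets $\cX$ in volume at least $\theta r^{d_x}$. This holds for every convex body.
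\end{corollary}

One might hope that finiteness of $\UMI$ is enough. It is not, for any estimator, even when $\cX$ is known.

\begin{theorem}\label{thm:no}
Fix a nondecreasing $\Phi:[0,\infty)\to[0,\infty)$. Consider the laws on $[0,1]^2$ that have a density, with $f_X>0$ and $\UMI<\infty$. Among them take either of the classes
\begin{itemize}
\item[(i)] $f_X\ge1/2$;
\item[(ii)] $I(X;Y)<\infty$, $f_X\le2$ and $\int_0^1\Phi(1/f_X(x))\,dx<\infty$.
\end{itemize}
No sequence of estimators, randomized or not, converges in probability to $\UMI$ for every law in the class.
\end{theorem}

Class (i) keeps the bounded ratio and drops $I(X;Y)<\infty$. Class (ii) keeps $I(X;Y)<\infty$ and weakens the bounded ratio to an arbitrary moment condition. When both conditions hold, Corollary~\ref{cor:umi} with $c_0=0$ gives a single consistent estimator.

\smallskip\noindent{\bf Capacitated Mutual Information}: We begin with the estimators based on \eqref{eq:est}.

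\begin{theorem}\label{thm:cmi}
Under Assumption~\ref{as:ties} the following hold almost surely. They remain true with $\hI$ in place of $\hJ$.
\begin{itemize}
\item[(a)] If $\cX$ is finite, then for every channel $\sup_q|\hJ(w(q))-I(q,W)|\to0$. In particular $\hC\to\CMI$.
\item[(b)] Let $I(X;Y)<\infty$, and suppose some $Q_0$ has $\|dQ_0/dP_X\|_\infty<M$ and $\int b\,dQ_0<a$, as is the case for all large $M$. Then $\hC_M\to C_M$.
\end{itemize}
\end{theorem}

If an optimal input has density at most $M$ with respect to $P_X$, which is the kind of hypothesis made in \cite{GKOV16}, then $C_M=\CMI$. The next theorem needs no hypothesis on the channel or on $P_X$ beyond the tie convention.

\begin{theorem}\label{thm:univ}
Let $\ell,m=o(N)$ and $\ell m\ge N\log^3N$; for example $\ell=m=\lceil N^{2/3}\rceil$. Under Assumption~\ref{as:ties}, $\tC\to\CMI\in[0,\infty]$ almost surely.
\end{theorem}

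This also gives a data-driven cap for the fixed-$k$ estimator.

\begin{corollary}\label{cor:cap}
Let $I(X;Y)<\infty$, and let $\widehat M$ be the largest integer $M\le N$ with $\hC_M\le\tC+1/M$. Almost surely $\widehat M$ exists for large $N$, and $\hC_{\widehat M}\to\CMI$.
\end{corollary}

\section{Discussion}

The two measures behave differently. Capacity can be estimated consistently for every channel, because replacing the input law by another one cannot push the information above the capacity. UMI is tied to one input law, and Theorem~\ref{thm:no} shows that samples cannot always certify how much of that law reaches the informative part of the channel. We note three things that we do not prove.

(a) We give no rates. Without further assumptions none is to be expected, as is known for entropy on countable alphabets \cite{AK01}. Minimax rates for capacity over smoothness classes remain open.

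(b) The universal estimator $\tC$ uses growing neighborhoods, and Corollary~\ref{cor:cap} relies on it. We do not know whether some deterministic sequence $M_N\to\infty$ makes the fixed-$k$ estimator $\hC_{M_N}$ consistent for all laws with $I(X;Y)<\infty$.

(c) Theorem~\ref{thm:umi}(c) uses a logarithmic moment that is not among the hypotheses of \cite{GKOV16}. We do not know whether the Euclidean version needs it. With the maximum norm no moment is needed.

\appendix
\section*{Appendix}
\section{Proof of the UMI estimator convergence in Theorem~\ref{thm:umi}}

Balls $B_r(\cdot)$ are closed. We use two consequences of Besicovitch's covering theorem \cite[\S\S2.8--2.9]{Fed69}. For any norm on $\R^d$ there is a constant $\beta$ such that the following hold for every Radon measure $\mu$ and every finite measure $\nu$.
\begin{itemize}
\item[(B1)] $\mu\{z:\sup_{r>0}\nu(B_r(z))/\mu(B_r(z))>t\}\le\beta\nu(\R^d)/t$ for all $t>0$.
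\item[(B2)] For $\mu$-a.e.\ $z$, as $r\to0$, the ratio $\nu(B_r(z))/\mu(B_r(z))$ tends to the density of the part of $\nu$ that is absolutely continuous with respect to $\mu$. If $g$ is $\mu$-integrable with values in a separable Banach space, then $\mu(B_r(z))^{-1}\int_{B_r(z)}\|g-g(z)\|\,d\mu\to0$ for $\mu$-a.e.\ $z$.
\end{itemize}
One $\beta$ serves for all our norms, and $c$ denotes positive constants that do not depend on $N$.

For an array $u=(u_i)_{i\le N}$ depending on $N$, write $\av u=N^{-1}\sum_iu_i$. For a fixed realization of the data, we regard $u$ as a random variable under a uniformly chosen index. Thus $u\to0$ {\em in measure} means $\av{|u|\wedge1}\to0$, and $u$ is {\em uniformly integrable} (UI) if $\lim_{A\to\infty}\limsup_N\av{|u|\one\{|u|>A\}}=0$. The two together give $\av{|u|}\to0$. If $g\in L^1(P)$, the array $g(Z)=(g(Z_i))_i$ is a.s.\ UI by the strong law.

Call a sequence of deterministic finite sets $\cV_N$ of uniformly bounded measurable functions {\em small} if $\log|\cV_N|=O(N^{1/6})$. Functions of $x$ are also viewed as functions of $z$. By Hoeffding's inequality and the Borel--Cantelli lemma, small sets satisfy
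\begin{equation}\label{eq:hoef}
\max_{g\in\cV_N}|\av{g(Z)}-\E g(Z)|\to0\quad\text{a.s.}
\end{equation}

Let $R=P_X\times P_Y$. Let $p=dP/dR$, with $p=\infty$ on the singular part of $P$, and let $\imath=\log p$. Then $I(X;Y)=\E\,\imath(Z)$. Define
\[
G_r(z)=\log\frac{\kappa\,P(B_r(z))}{P_X(B_r(x))P_Y(B_r(y))},\qquad \eta_i=\psi(k)-\psi(N)-\log P(B_{\rho_i}(Z_i)).
\]
Put $t^x_i=NP_X(B_{\rho_i}(X_i))$ and $e^x_i=\log(t^x_i/n_{x,i})$, and define $t^y_i,e^y_i$ in the same way. Then, identically,
\begin{equation}\label{eq:dec}
\xi_i=G_{\rho_i}(Z_i)+\eta_i+e^x_i+e^y_i+\psi(N)-\log N .
\end{equation}
Three lemmas control these terms. Their proofs are given after the proof of the theorem. In the Euclidean version we always assume the hypotheses of Theorem~\ref{thm:umi}(c).

\begin{lemma}\label{lem:geom}
$G_r\to\imath$ $P$-a.e.\ as $r\to0$, and $\sup_rG_r^-\in L^1(P)$. If $I(X;Y)<\infty$, then $\sup_r|G_r|\in L^1(P)$.
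\end{lemma}

\begin{lemma}\label{lem:eta}
For small $\cV_N$, almost surely $\max_{v\in\cV_N}|\av{v(Z)\eta}|\to0$ and $\limsup_N\av{\eta^2}\le2$.
\end{lemma}

For a function $v$ with values in $[0,1]$ and for $L\ge1$, let
\[
S_i(v,r)=\sum_{j=1}^Nv(Z_j)\one\{Y_j\in B_r(Y_i)\},\qquad s_i(v,r)=N\int v(z)\one\{y\in B_r(Y_i)\}\,P(dz),
\]
\[
D^y_i(v,L)=\sup_{r>0}\frac{|S_i(v,r)-s_i(v,r)|}{\max\{s_i(1,r),L\}} .
\]
Define $D^x_i$ in the same way with balls around $X_i$.

\begin{lemma}\label{lem:count}
Let $D$ be $D^x$ or $D^y$.
\begin{itemize}
\item[(a)] If $0<\varepsilon<1$ and $L\ge6/\varepsilon$, then $\Pr(D_i(v,L)>\varepsilon)\le2Ne^{-c\varepsilon^2L}$.
\item[(b)] For fixed $L\ge1$ and small sets $\cV_N$ of $[0,1]$-valued functions, a.s.\ $\limsup_N\max_{v\in\cV_N}\av{D(v,L)}\le21/\sqrt L$.
\end{itemize}
\end{lemma}

We also need the radii to shrink. Cover a large ball by finitely many sets of diameter at most $\delta$. Each of them contains at most $k$ samples with $\rho_i>\delta$. Since $k=o(N)$ and the ball is arbitrary, $\av{\one\{\rho>\delta\}}\to0$ a.s. Applying the strong law to $\sup_{r\le\delta}|g_r|\wedge1$ and letting $\delta\to0$ gives
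\begin{equation}\label{eq:transfer}
g_r\to0\ \ P\text{-a.e.\ as }r\to0\quad\Longrightarrow\quad g_{\rho_i}(Z_i)\to0\ \text{ in measure, a.s.}
\end{equation}

\subsection{The local terms}\label{app:local}

We first show that $e^x$ is a.s.\ UI. By (B1) with $\mu=\sum_j\delta_{X_j}$ and $\nu=NP_X$, we have $\av{\one\{e^x>s\}}\le\beta e^{-s}$. This handles the positive part. For the negative part, $\psi(k)>-1$ and $\psi(N)<\log N$ give
\begin{equation}\label{eq:low}
t^x_i\ \ge\ NP(B_{\rho_i}(Z_i))\ \ge\ e^{-1-|\eta_i|}.
\end{equation}
Also $n_{x,i}\le(1+D^x_i(1,1))\max\{t^x_i,1\}$. Hence $(e^x_i)^-\le\log(1+D^x_i(1,1))+1+|\eta_i|$, which is UI by Lemmas~\ref{lem:eta} and~\ref{lem:count}(b). The same holds for $e^y$.

Now let $I(X;Y)<\infty$. Since $\kappa\ge1$, the definition of $G$ and \eqref{eq:low} give
\[
1/t^x_i\ \le\ P_Y(B_{\rho_i}(Y_i))\,e^{G_{\rho_i}(Z_i)}\,e^{1+|\eta_i|}.
\]
As $P_Y$ has no atoms and $\imath<\infty$ a.e., $P_Y(B_r(y))e^{G_r(z)}\to0$ $P$-a.e. By \eqref{eq:transfer} and Lemma~\ref{lem:eta}, $1/t^x\to0$ in measure. Thus the marginal balls have diverging expected counts even when $k$ is fixed.

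On $\{t^x_i\ge L\}$ we have $|n_{x,i}/t^x_i-1|\le D^x_i(1,L)$. Letting $L\to\infty$ in Lemma~\ref{lem:count}(b) shows that $e^x\to0$ and $1/n_x\to0$ in measure. Since $e^x$ is UI, $\av{|e^x|}\to0$. The same holds for $y$. Lemma~\ref{lem:geom} and \eqref{eq:transfer} give $\av{|G_\rho(Z)-\imath(Z)|}\to0$. With \eqref{eq:dec} we conclude that, almost surely,
\begin{equation}\label{eq:local}
\av{|\xi-\imath(Z)-\eta|}\to0,\qquad \av{1/n_x+1/n_y}\to0 .
\end{equation}

\subsection{Uniform convergence over the weights}

Let $I(X;Y)<\infty$ and $\phi(t)=t\log t$. For bounded $v\ge0$ define
\[
Tv(y)=\int v(x)p(x,y)\,P_X(dx)=\E[v(X)\mid Y=y],\qquad J(v)=\E[v(X)\imath(Z)]-\E\,\phi(Tv(Y)).
\]
If $Q=vP_X$ is a probability measure, its output law is $(Tv)P_Y$. The joint law then has density $p/Tv$ with respect to the product of its marginals, so $J(v)=I(Q,W)$.

\begin{proposition}\label{prop:unif}
Let $I(X;Y)<\infty$, and let $\cV_N$ be small sets of functions from $\R^{d_x}$ to $[0,M]$. With probability one, for all sequences $v=v_N\in\cV_N$ and $w=w^{(N)}\in[0,M]^N$ with $\av{|w-v(X)|}\to0$,
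\[
\hI(w)-J(v)\to0\qquad\text{and}\qquad\hJ(w)-J(v)\to0 .
\]
\end{proposition}

\begin{proof}
The almost sure events used below do not depend on the choice of $v_N$ and $w^{(N)}$.

{\em The linear term.} The array $w-v(X)$ is bounded and tends to $0$ in measure, and $\imath(Z)+\eta$ is UI. So \eqref{eq:local} gives $\av{w\xi}=\av{v(X)\imath(Z)}+\av{v(X)\eta}+o(1)$. By Lemma~\ref{lem:eta}, and by \eqref{eq:hoef} after truncating $\imath$,
\begin{equation}\label{eq:lin}
\av{w\xi}-\E[v(X)\imath(Z)]\to0 .
\end{equation}

{\em The local averages.} Put $u_i=v(X_i)$. By (B1) with $\mu=\sum_j\delta_{Y_j}$ and $\nu=\sum_j|w_j-u_j|\delta_{Y_j}$,
\[
\av{\one\{|\bar w-\bar u|>s\}}\le\beta\av{|w-u|}/s\to0\qquad\text{for each }s>0 .
\]
Let $\sigma_i$ be the $P_Y$-average of $Tv$ over $B_{\rho_i}(Y_i)$. Use the identity $S/n-s/t=(S/n)(1-n/t)+(S-s)/t$. On $\{t^y_i\ge L\}$ it gives
\[
|\bar u_i-\sigma_i|\le M\big(D^y_i(1,L)+D^y_i(v/M,L)\big).
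\]
So $\bar u-\sigma\to0$ in measure, by Lemma~\ref{lem:count}(b). Finally $|\sigma_i-Tv(Y_i)|\le M\omega_{\rho_i}(Y_i)$, where
\[
\omega_r(y)=\frac1{P_Y(B_r(y))}\int_{B_r(y)}\|p(\cdot,y')-p(\cdot,y)\|_{L^1(P_X)}\,P_Y(dy').
\]
This function does not depend on $v$, and it tends to $0$ a.e.\ by (B2). By \eqref{eq:transfer} and boundedness,
\begin{equation}\label{eq:bar}
\av{|\bar w-Tv(Y)|}\to0 .
\end{equation}

{\em The nonlinear term.} The function $\phi$ is uniformly continuous on $[0,M]$. So \eqref{eq:bar} and \eqref{eq:hoef} give $\av{\phi(\bar w)}-\E\phi(Tv(Y))\to0$. With \eqref{eq:lin} this proves the claim for $\hJ$.

For $\hI$, fix $\delta>0$ and let $\lambda(t)=\log\max\{t,\delta\}$, which is bounded and Lipschitz on $[0,M]$. As before,
\[
\av{w\lambda(\bar w)}-\E[v(X)\lambda(Tv(Y))]\to0 .
\]
The expectation equals $\E[Tv(Y)\lambda(Tv(Y))]$, which is within $\delta$ of $\E\phi(Tv(Y))$. Next apply (B1) with $\mu=\sum_jw_j\delta_{Y_j}$ and $\nu=\sum_j\delta_{Y_j}$. It gives $\av{w\one\{\bar w<\delta e^{-s}\}}\le\beta\delta e^{-s}$. Integrating over $s>0$ yields
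\[
0\le\av{w\lambda(\bar w)}-\av{w\log\bar w}\le\beta\delta .
\]
Letting $\delta\to0$ finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:umi} and Corollary~\ref{cor:umi}}\label{app:thm1}

Parts (b) and (c) are Proposition~\ref{prop:unif} with $\cV_N=\{v\}$, applied for every large integer $M$.

For (a), almost surely $n'_{x,i}+1$ is a positive integer equal to $n_{x,i}$ or $n_{x,i}-1$, and likewise for $y$. Therefore
\[
|\hI_{\rm KSG}-\av\xi|=O(\av{1/n_x+1/n_y}).
\]
If $I(X;Y)<\infty$, the claim follows from \eqref{eq:local}, Lemma~\ref{lem:eta} and the strong law. Suppose $I(X;Y)=\infty$. The arrays $\eta,e^x,e^y$ are still UI, so their averages stay bounded. For each $A$, Lemma~\ref{lem:geom} and \eqref{eq:transfer} give $\av{G_\rho(Z)\wedge A}\to\E[\imath(Z)\wedge A]$. This limit tends to $\infty$ with $A$. By \eqref{eq:dec}, $\hI_{\rm KSG}\to\infty$.

In the Euclidean version, the counts of \cite{GKOV16} omit at most two points and a.s.\ still contain the $k$ nearest neighbors. If the weights are bounded above and below, each logarithm therefore changes by $O(1/n_{x,i})$ or $O(1/n_{y,i})$. By \eqref{eq:local} the limit is unchanged.

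It remains to check \eqref{eq:wts} for Corollary~\ref{cor:umi}. In case (a) it follows from the strong law, and $I(X;Y)\le\log|\cX|$.

In case (b), let $f_h$ be the convolution of $f_X$ with the rescaled kernel. Then $f_h\to f_X$ a.e.\ \cite[Ch.~I, Theorem~1.25]{SW71}. Given $X_i$, the other terms of $\tilde f(X_i)$ are i.i.d.\ and bounded by $K(0)/(Nh^{d_x})$. By Bernstein's inequality, for $0<\varepsilon<1$ and large $N$,
\[
|\tilde f(X_i)-f_h(X_i)|\le\varepsilon(1+f_h(X_i))
\]
fails with probability at most $2\exp(-c'\varepsilon^2Nh^{d_x})$, where $c'>0$ depends only on $K$. So a.s.\ it holds for all $i$ and all large $N$. As in \eqref{eq:transfer}, $\tilde f(X)-f_X(X)\to0$ in measure. Since $c_0\le f_X$ on $\cX$, the bounded array $1/\max\{\tilde f(X),c_0\}-1/f_X(X)$ tends to $0$ in measure. Moreover $\av{1/f_X(X)}\to{\rm vol}(\cX)$. This gives \eqref{eq:wts} with $v=dU/dP_X$.

Under the volume condition, $f_h$ is bounded below on $\cX$ uniformly in small $h$, because $K$ is bounded below near the origin. The last display then bounds $\min_i\tilde f(X_i)$ below. So the weights with $c_0=0$ eventually coincide with those for a small $c_0>0$. \qed

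\subsection{Proof of Lemma~\ref{lem:geom}}

Let $\nu=g\mu$ be a probability measure, and let $g^*(z)=\sup_r\nu(B_r(z))/\mu(B_r(z))$. By (B1),
\[
\nu(g^*>e^s)\le\nu(g>e^{s/2})+e^{s/2}\mu(g^*>e^s)\le\nu(g>e^{s/2})+\beta e^{-s/2}.
\]
Integrating over $s>0$,
\begin{equation}\label{eq:max}
\int\log^+g^*\,d\nu\le2\int\log^+g\,d\nu+2\beta .
\end{equation}

For the maximum norm, joint balls are products of marginal balls, so $e^{-G_r(z)}=R(B_r(z))/P(B_r(z))$. By (B2) with $\mu=P$ and $\nu=R$, $G_r\to\imath$. By (B1), $P(\sup_rG_r^->s)\le\beta e^{-s}$. If $I(X;Y)<\infty$, then \eqref{eq:max} with $\mu=R$ and $\nu=P$ shows that $\sup_rG_r^+$ is integrable.

In the Euclidean version, $G_r\to\imath$ by Lebesgue's differentiation theorem applied to the three densities. The joint ball lies inside the product of the marginal balls. So $G_r^+$ exceeds its maximum-norm counterpart by at most $\log\kappa$.

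For the negative part, let $d=d_x+d_y$, let $\nu(dz)=(1+\|z\|)^{-d-1}dz$, and choose $r_0$ with $P(B_{r_0}(0))\ge1/2$. If $r\ge\|z\|+r_0$, then $e^{-G_r(z)}\le2$. Otherwise
\[
e^{-G_r(z)}\le f_X^*(x)f_Y^*(y)\frac{{\rm vol}(B_r(z))}{P(B_r(z))}\le f_X^*(x)f_Y^*(y)\,(1+2\|z\|+r_0)^{d+1}\,\sup_{r'}\frac{\nu(B_{r'}(z))}{P(B_{r'}(z))},
\]
where the stars refer to Lebesgue measure. Each of the four factors has a $P$-integrable $\log^+$. This follows from \eqref{eq:max} for the first two, from the hypothesis for the third, and from (B1) for the fourth. \qed

\subsection{Proof of Lemma~\ref{lem:eta}}

We first record a concentration bound based on Stone's counting argument \cite{Sto77}. Let $\Pi$ be the identity or one of the projections $z\mapsto x$, $z\mapsto y$. Call statistics $F_1,\dots,F_N$ {\em $n$-local} if replacing $Z_j$ by $Z_j'$ can change $F_i$, for $i\ne j$, only in the following case: some ball centered at $\Pi Z_i$ contains $\Pi Z_j$ or $\Pi Z'_j$, and contains at most $n$ of the points $\Pi Z_l$, $l\ne j$.

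By (B1) with $\mu=\sum_{l\ne j}\delta_{\Pi Z_l}$ and $\nu=\delta_{\Pi Z_j}+\delta_{\Pi Z'_j}$, there are at most $2\beta n$ such indices $i$, in every configuration. So if $|F_i|\le A$, one replacement changes $\av F$ by at most $2A(2\beta n+1)/N$. The bounded differences inequality \cite{McD89} gives
\begin{equation}\label{eq:mcd}
\Pr\big(|\av F-\E\av F|>\varepsilon\big)\le2\exp\big(-c\varepsilon^2N/(nA)^2\big).
\end{equation}

Joint spheres are $P$-null. So, given $Z_i$, the mass $V_i=P(B_{\rho_i}(Z_i))$ is distributed as the $k$-th smallest of $N-1$ independent uniform variables. It is therefore ${\rm Beta}(k,N-k)$ and independent of $Z_i$. Hence $\E[v(Z_i)\eta_i]=0$ and $\E\eta_i^2=\psi'(k)-\psi'(N)\le\pi^2/6$.

Along those $N$ with $k>\log^2N$, binomial tail bounds give $\Pr(|NV_i/k-1|>\varepsilon)\le2e^{-c\varepsilon^2k}$. So $\max_i|\eta_i|\to0$ a.s.\ along these $N$.

Along the other $N$, define $\eta'_i$ by replacing $V_i$ with $\max\{V_i,N^{-4}\}$. Then $|\eta_i'|\le4\log N$, and $\Pr(\eta_i-\eta'_i>s)\le N^{-3}e^{-s}$ for $s\ge0$. Thus $\E(\eta_i-\eta_i')^2\to0$, and a.s.\ $\eta=\eta'$ for all large $N$. The statistics $v(Z_i)\eta'_i$ and $(\eta'_i)^2$ are $k$-local. Now \eqref{eq:mcd} gives tails of order $\exp(-c\varepsilon^2N/\log^8N)$. These remain summable after a union bound over $\cV_N$. \qed

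\subsection{Proof of Lemma~\ref{lem:count}}

We treat $D^y$. Condition on $Z_i$. For $j\ne i$ let $U_j=NP_Y(B_{\|Y_j-Y_i\|}(Y_i))$. By Assumption~\ref{as:ties} the $U_j$ are i.i.d.\ uniform on $[0,N]$. Almost surely, for all $r$, we have $Y_j\in B_r(Y_i)$ exactly when $U_j\le s_i(1,r)$. Put
\[
\Sigma(t)=\sum_{j\ne i}v(Z_j)\one\{U_j\le t\},\qquad \Delta(t)=|\Sigma(t)-\E\Sigma(t)|.
\]
Then $|S_i(v,r)-s_i(v,r)|\le\Delta(t)+1$ at $t=s_i(1,r)$.

(a) The variance of $\Sigma(t)$ is at most $t$. By Bernstein's inequality, with probability at least $1-2Ne^{-c\varepsilon^2L}$ we have $\Delta(t)\le\frac\varepsilon2\max\{t,L\}$ at all integers $t\le N$. The function $\Sigma$ is monotone and $\E\Sigma$ is $1$-Lipschitz. So for all real $t\in[0,N]$,
\[
\Delta(t)+1\le\tfrac\varepsilon2\max\{t,L\}+3\le\varepsilon\max\{t,L\}.
\]

(b) Symmetrize, order the terms by $U_j$, and apply Doob's inequality to the Rademacher partial sums. This gives $\E\sup_{t\le t_0}\Delta(t)\le4\sqrt{t_0}$. Splitting $t$ into dyadic ranges,
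\[
\E D_i(v,L)\le\frac1L+\sum_{n\ge0}\frac{4\sqrt{2^{n+1}L}}{2^nL}\le\frac{21}{\sqrt L}.
\]

Let $n=\lceil N^{1/5}\rceil$, and let $B_i^*$ be the largest ball centered at $Y_i$ with $P_Y$-mass $n/N$. If $B^*_i$ contains more than $2n$ of the outputs, set $F_i=0$. Otherwise let $F_i$ be the supremum defining $D_i(v,L)$, restricted to $s_i(1,r)\le n$. The $F_i$ are $2n$-local, and $0\le F_i\le\min\{2n,D_i(v,L)\}$. By \eqref{eq:mcd}, $\av F\le21/\sqrt L+\varepsilon$ except with probability $2\exp(-c\varepsilon^2N^{1/5})$.

By (a), except with probability $4N^2e^{-c\varepsilon^2n}$, we have $D_i(v,n)\le\varepsilon$ and $D_i(1,n)\le\varepsilon$ for all $i$. In that case each $B_i^*$ contains at most $2n$ outputs, and $D_i(v,L)\le F_i+\varepsilon$ once $n\ge L$. Both probabilities remain summable after a union bound over $\cV_N$. \qed

\section{Proof of Theorem~\ref{thm:no}}

We build a law containing infinitely many blocks. At a suitable sample size, each block looks much more informative than it is. Let $p_j=1$ for class (i) and $p_j=2^{-j}$ for class (ii), and let $K_j=2^{j+2}$.

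Block $j$ consists of two disjoint intervals $A_j,A_j'\subset(2^{-j-1},2^{-j}]$ of length $a_j=1/\log m_j$, where the integer $m_j$ is chosen below. Split $A_j$ into $m_j$ equal pieces. Let $V_j$ be the channel that sends the $s$-th piece to the uniform law on $[(s-1)/m_j,s/m_j]$.

We start from the uniform law $P_0$ on $[0,1]^2$. A block may be installed in one of two states. In both, $f_X=2-p_j$ on $A'_j$, and there $Y$ is uniform.
\begin{itemize}
\item {\em Visible}: On $A_j$, $f_X=p_j$ and the channel is the equal mixture of $V_j$ and the uniform law.
\item {\em Hidden}: Split each piece into $n$ equal groups, split each group into $K_j$ equal cells, and select one cell per group. On selected cells, $f_X=p_jK_j/2$ and the channel is $V_j$. On the other cells, $f_X=p_jK_j/(2K_j-2)$ and $Y$ is uniform.
\end{itemize}
Each group has the same probability in both states. If the selected cells are chosen independently and uniformly at random, the expected hidden density equals the visible density.

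In every state the output is uniform, under the input $P_X$ and under the input $U$. So the contributions of the blocks add. A hidden block contributes $a_j(\log m_j)/K_j=2^{-j-2}$ to $\UMI$ and $p_j/2$ to $I(X;Y)$. A visible block contributes to $\UMI$ the amount
\[
a_j\Big(\frac{m_j+1}{2m_j}\log(m_j+1)-\log2\Big)\ge\frac12-a_j\log2 .
\]

Suppose that estimators $T_N$ are consistent on the class. Put $N_0=1$. Given $P_{j-1}$ and $N_{j-1}$, choose $m_j$ so large that
\[
a_j\le2^{-j-3}/N_{j-1},\qquad a_j\Phi(2^{j+1})\le2^{-j}.
\]
Let $P'_j$ be $P_{j-1}$ with block $j$ visible. This law belongs to the class and has $\UMI>0.4$. So there is $N_j>N_{j-1}$ such that $T_{N_j}>1/3$ with probability at least $0.9$ under $P_j'$.

Now hide block $j$ with a random selection. Consider the configurations in which no two of the $N_j$ samples share a group. On these, by independence of the selections, the expected joint density of the sample equals its density under $P'_j$. Under $P_j'$ the other configurations have probability at most $N_j^2/n$. Take $n=10N_j^2$. Then some selection gives a law $P_j$ under which $T_{N_j}>1/3$ with probability at least $0.8$.

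Let $P$ be the law with all blocks hidden in this way. It has $\UMI=\sum_j2^{-j-2}=1/4$. In case (i), $f_X\ge1/2$. In case (ii), $f_X\le2$, $I(X;Y)=1/2$, and
\[
\int_0^1\Phi(1/f_X)\,dx\le\Phi(1)+\sum_ja_j\Phi(2^{j+1})<\infty .
\]
So $P$ belongs to the class. It differs from $P_j$ only on the later blocks, which have probability $\sum_{l>j}2a_l\le1/(8N_j)$ under both laws. Hence under $P$ we have $\Pr(T_{N_j}>1/3)\ge0.8-1/8$ for every $j$. This contradicts consistency. \qed

\section{Proof of the CMI estimator convergence}

We use that mutual information is lower semicontinuous under weak convergence of joint laws, since relative entropy is \cite{Pos75}.

\begin{lemma}\label{lem:cap}
Almost surely, $\CMI$ is the supremum of $I(\pi,W)$ over the finitely supported laws $\pi$ on $\{X_1,X_2,\dots\}$ with $\int b\,d\pi\le a$. The constraint may be made strict. Moreover $C_M\uparrow\CMI$. If $W$ is weakly continuous on ${\rm supp}\,P_X$, then $\CMI$ is the supremum over all laws on ${\rm supp}\,P_X$ with cost at most $a$.
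\end{lemma}

\begin{proof}
Each of these families of inputs is convex and contains a law of cost less than $a$ (for $C_M$, when $M$ is large). By mixing with that law and using semicontinuity, we may make all the constraints strict.

Let $Q=vP_X$ have cost less than $a$, and let $\pi_n\propto\sum_{i\le n}v(X_i)\delta_{X_i}$. By the strong law, a.s.\ the input-output law under $\pi_n$ converges weakly to that under $Q$, and the costs converge. So $\liminf_nI(\pi_n,W)\ge I(Q,W)$. Using countably many $Q$ shows that the supremum over $\pi$ is at least $\CMI$. The same argument with $Q_n\propto(v\wedge n)P_X$ gives $C_M\uparrow\CMI$.

Conversely, let $\Gamma(x)=(W_x,b(x))$, with the bounded Lipschitz metric on the first coordinate. Almost surely every $\Gamma(X_i)$ lies in the support of the law of $\Gamma(X)$. Let $\pi=\sum_i\pi_i\delta_{X_i}$ have finite support and cost less than $a$. Let $Q_{i,n}$ be $P_X$ conditioned on $\Gamma(X)$ being within $1/n$ of $\Gamma(X_i)$. Then $Q_n=\sum_i\pi_iQ_{i,n}$ is absolutely continuous with respect to $P_X$, and it is feasible for large $n$. By data processing, $I(Q_n,W)$ is at least the information between an index $i\sim\pi$ and the output of $Q_{i,n}$. That output converges weakly to $W_{X_i}$. Hence $\CMI\ge I(\pi,W)$.

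For the last claim, the $X_i$ are a.s.\ dense in ${\rm supp}\,P_X$. So any law of finite cost on the support is a weak limit of finitely supported laws on $\{X_i\}$, with converging costs. Continuity of $W$ makes the joint laws converge, and semicontinuity applies again.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cmi}}

On $\{0\le v\le M\}$ the functional $J$ is concave. It is also uniformly continuous in $L^1(P_X)$, because $\imath$ is integrable, $T$ is an $L^1$ contraction and $\phi$ is uniformly continuous. It follows that $J$ is weakly upper semicontinuous on this set in $L^2(P_X)$, where the set is weakly compact.

(a) Let $v_q=q/P_X$. Then $\sup_q\av{|w(q)-v_q(X)|}\to0$ a.s., and the weights $w(q)$ are eventually bounded uniformly in $q$. Let $\cV_N$ consist of the $v_q$ for which all $Nq(x)$ are integers. These sets are small. Given any sequence $q_N$, round it to this grid. Proposition~\ref{prop:unif} and uniform continuity of $J$ give $\hJ(w(q_N))-I(q_N,W)\to0$. This is the claimed uniform convergence.

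(b) {\em Lower bound.} Take a feasible density $v$ for $C_M$, and mix it with a small amount of $dQ_0/dP_X$. Approximate the result in $L^1((1+b)P_X)$ by a compactly supported Lipschitz function $u\ge0$ without increasing its supremum, and normalize so that $\E u(X)=1$. In this way we obtain $\sup u<M$ and $\E[u(X)b(X)]<a$, with $J(u)$ as close to $J(v)$ as we wish. Almost surely the weights $u(X_i)/\av{u(X)}$ eventually satisfy \eqref{eq:poly}. By Theorem~\ref{thm:umi}(b), $\liminf\hC_M\ge J(u)$. Using countably many $u$ gives $\liminf\hC_M\ge C_M$.

{\em Upper bound.} Divide the cube $[-\log N,\log N]^{d_x}$ into cells of side at most $\log^{-2}N$. Let $\cV_N$ be the set of functions that vanish off the cube, are constant on each cell, and take values in $[0,M]\cap(\log N)^{-1}\mathbb Z$. With $O((\log N)^{3d_x})$ cells, these sets are small.

Let $w$ be a maximizer. By the Lipschitz constraint, some $v_N\in\cV_N$ satisfies $|w_i-v_N(X_i)|=O(1/\log N)$ for all $X_i$ in the cube. The fraction of samples outside the cube tends to $0$. So Proposition~\ref{prop:unif} gives $\hC_M-J(v_N)\to0$. By \eqref{eq:hoef} and \eqref{eq:poly},
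\[
\E v_N(X)\to1,\qquad \limsup_N\E[v_N(X)(b(X)\wedge A)]\le a\quad\text{for every integer }A,
\]
where the expectations are over an independent $X$. Every weak limit point of $v_N$ is therefore feasible for $C_M$. Upper semicontinuity gives $\limsup J(v_N)\le C_M$.

Neither part used concavity of $\hJ$, so both apply to $\hI$. \qed

\subsection{Proof of Theorem~\ref{thm:univ}}

The hypotheses imply $\ell/\log^3N\to\infty$.

{\em Upper bound.} Condition on all the $X_j$ and $Y'_l$, and let $\overline W$ be the conditional mean of $\widehat W$. The channel $\overline W$ acts on $i$ by choosing $j\in\cN_i$ uniformly, sending $X_j$ through $W$, and applying $H$. An input $q$ thus induces a law $\pi$ on $\{X_1,\dots,X_N\}$ with cost $\sum_iq_i\hat b_i$. If this cost is at most $a$, then data processing and Lemma~\ref{lem:cap} give
\[
I(q,\overline W)\le I(\pi,W)\le\CMI .
\]

Row $i$ of $\widehat W$ is an average of $\ell$ independent probability vectors with entries at most $1/m$. So $\widehat W(i,l)$ has variance at most $\overline W(i,l)/(\ell m)$. By the Cauchy--Schwarz inequality,
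\[
\E\|\widehat W(i,\cdot)-\overline W(i,\cdot)\|_1\le\sqrt{N/(\ell m)}\le\log^{-3/2}N .
\]
Changing one $Y_j$ changes this norm by at most $2/\ell$. So it exceeds its mean by $\sqrt{8\log N/\ell}$ with probability at most $N^{-4}$. Hence a.s.\ all rows eventually differ by at most $\delta_N=o(1/\log N)$ in $\ell_1$.

Two laws on $N$ points at $\ell_1$ distance $\delta\le1/2$ have entropies differing by at most $\delta\log(N/\delta)$ \cite[Theorem~17.3.3]{CT06}. Therefore
\[
\sup_q|I(q,\widehat W)-I(q,\overline W)|\le2\delta_N\log(N/\delta_N)\to0,
\]
and $\limsup\tC\le\CMI$.

{\em Lower bound.} Fix an index $i$, and let $r_N$ be the distance from $X_i$ to the farthest input in $\cN_i$. Since $\ell=o(N)$, a.s.\ $r_N\to0$, and so $\hat b_i\to b(X_i)$.

Let $\varphi$ be a continuous function of $y$ with values in $[0,1]$. By Lemma~\ref{lem:count}(a), a.s.\ $D^x_i(1,\ell)\to0$ and $D^x_i(\varphi,\ell)\to0$. The ball $B_{r_N}(X_i)$ contains exactly $\ell$ inputs. It follows that $NP_X(B_{r_N}(X_i))/\ell\to1$ and that
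\[
\frac1\ell\sum_{j\in\cN_i}\varphi(Y_j)-\frac1{P_X(B_{r_N}(X_i))}\int_{B_{r_N}(X_i)}\Big(\int\varphi\,dW_x\Big)P_X(dx)\to0 .
\]
By (B2) the second term tends to $\int\varphi\,dW_{X_i}$. Using a countable convergence-determining family of $\varphi$, the empirical law of $(Y_j)_{j\in\cN_i}$ converges weakly to $W_{X_i}$ a.s.

Consider the distance from $y$ to its $m$-th nearest point $Y'_l$. It is $1$-Lipschitz in $y$. Since $m=o(N)$, it a.s.\ tends to $0$ on a countable dense subset of ${\rm supp}\,P_Y$, and hence uniformly on compact subsets of ${\rm supp}\,P_Y$. The empirical laws above are tight. So row $i$ of $\widehat W$, viewed as a law on the points $Y'_l$, also converges weakly to $W_{X_i}$.

Almost surely this holds for all $i$ at once. Let $\pi$ be a finitely supported law on $\{X_1,X_2,\dots\}$ with cost less than $a$, viewed as a law on indices. It is eventually feasible for $\tC$. By semicontinuity,
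\[
\liminf\tC\ge\liminf I(\pi,\widehat W)\ge I(\pi,W).
\]
Lemma~\ref{lem:cap} completes the proof. \qed

\subsection{Proof of Corollary~\ref{cor:cap}}

Fix a large integer $M$. Then $\hC_M\to C_M$, where $C_M\le\CMI$ and $C_M<\infty$, while $\tC\to\CMI$. So eventually $\widehat M\ge M$. The polytope \eqref{eq:poly} is then nonempty and grows with the cap, so
\[
\hC_M\le\hC_{\widehat M}\le\tC+1/M .
\]
Let $N\to\infty$ and then $M\to\infty$, using $C_M\uparrow\CMI$. \qed

\end{document}
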